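\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\transpose}{\dagger}
\newcommand{\zz}{\mathfrak{z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp pressure bounds along Euler trajectories]{Sharp pressure bounds and prescribed blowup along trajectories of the Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what blowup of vorticity along one trajectory of the 3D Euler equation forces on the pressure Hessian. Preston and Sarria obtained the lower bound $\frac14(T-t)^{-2}$ at a fixed point of an axisymmetric flow. We sharpen this bound and extend it to trajectories of flows with no symmetry. We then prove a converse: every matrix function obeying the local equations of motion is the velocity gradient at a fixed point of a finite-energy $C^1$ solution. This determines exactly which pressure Hessians accompany blowup at the origin in that class, and shows that the constant $\frac14$ is attained. We also raise the constant in the Type I pressure criterion of Chae and Constantin from $1$ to $2$, which is optimal in the same class.
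\end{abstract}

\maketitle

\section{Introduction}

Smooth solutions of the three-dimensional Euler equation are now known to break down in finite time. Chen and Hou~\cite{chenhou} proved this at the wall of a cylinder. Recent preprints obtain interior singularities without symmetry~\cite{openai,ABC}, and for axisymmetric flows on a circle away from the axis~\cite{SWZ,BCH}. On the axis there are singular solutions of class $C^{1,\alpha}$ without swirl~\cite{elgindi,CMZ,bangcheskidov}, whose vorticity vanishes there. Much less is known about the scenario considered by Preston and Sarria~\cite{PS}, in which a swirling vortex is stretched along the axis. Their work raises a general question: how much does the Euler equation constrain the velocity gradient and the pressure Hessian seen by a single particle?

As in~\cite{PS} we work on the solid torus $M=\{x^2+y^2\le 1\}\times(\R/2\pi\mathbb{Z})$, with the equation
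\begin{equation}\label{euler}
U_t+U\cdot\nabla U=-\nabla P,\qquad \diver U=0,\qquad \langle U,e_r\rangle_{r=1}=0.
\end{equation}
A solution is \emph{classical} on $[0,T)$ if $U\in C^1([0,T)\times M)$ and $\nabla P$, $\nabla^2P$ are continuous. Classical solutions have finite energy and are determined by their initial data. A solution $U=ae_r+be_\theta+ce_z$ is \emph{symmetric} if it is axisymmetric, with $a,b$ even and $c$ odd in $z$. We write $\omega=\curl U$ and $\tau=T-t$. Theorem 1.1 of~\cite{PS} states that for a smooth symmetric solution,
\begin{equation}\label{PSbound}
\int_0^T|\omega(t,\mathbf 0)|\,dt=\infty\quad\Longrightarrow\quad \limsup_{t\to T}\tau^2P_{rr}(t,\mathbf 0)\ge\tfrac14 .
\end{equation}

Our first result removes the symmetry. Fix any trajectory on which $\omega\ne0$. Along it let $S$ be the symmetric part of $\nabla U$, let $\xi=\omega/|\omega|$, and let $H=\nabla^2P$, with largest eigenvalue $H_{\max}$. Let $d\ge 0$ be the difference of the two eigenvalues of the quadratic form $S$ restricted to the plane $\xi^\perp$. Define
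\begin{equation}\label{thetaF}
\Theta(t)=\int_0^t\Big(|\omega|-\frac{d^2}{|\omega|}\Big)\,dt',\qquad
F=\tfrac12\big(\Tr H-\xi\cdot H\xi\big)+\tfrac32|\dot\xi|^2 .
\end{equation}
Thus $\Theta$ measures the accumulated rotation, corrected for shear. On the axis of an axisymmetric flow we have $d=0$ and $\dot\xi=0$, so that $\Theta=\int_0^t|\omega|$ and $F=P_{rr}$. An equation $\ddot y+Ky=0$ is called \emph{oscillatory} if its solutions have zeros arbitrarily close to $T$.

\begin{theorem}\label{criterion}
Let $U$ be any classical solution on $[0,T)$, and suppose $\limsup_{t\to T}\Theta(t)=\infty$ along some trajectory. Put $\bar\omega=\limsup_{t\to T}\Theta(t)/|\ln\tau|\in[0,\infty]$. Then
\begin{equation}\label{ratebound}
\limsup_{t\to T}\tau^2F(t)\ge\tfrac14(1+\bar\omega^2).
\end{equation}
Moreover $\ddot y+Fy=0$ and $\ddot y+H_{\max}y=0$ are both oscillatory. In particular each of $F$ and $H_{\max}$ exceeds
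\begin{equation}\label{logbound}
\frac{1}{4\tau^2}+\frac{1}{4\tau^2\ln^2\tau}
\end{equation}
at times arbitrarily close to $T$.
\end{theorem}

This contains \eqref{PSbound}. The conclusion about $H_{\max}$ involves only the pressure, and requires no control on how fast the vorticity turns.

Like \eqref{PSbound}, Theorem \ref{criterion} uses only the equation $\dot A+A^2=-H$ for $A=\nabla U$ along the trajectory. One might hope to do better by using the nonlocal equation for $P$, the boundary condition, or the finiteness of energy. Our second result shows that these add no constraint at all on a classical solution. Call a $C^1$ matrix function $A(t)$ \emph{compatible} if $\Tr A=0$ and $\dot A+A^2$ is symmetric.

\begin{theorem}\label{realization}
Let $A\colon[0,T)\to\R^{3\times3}$ be compatible, with arbitrary behavior as $t\to T$. Then there is a classical solution of \eqref{euler} on $[0,T)$ with
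$$U(t,\mathbf 0)=0,\qquad \nabla U(t,\mathbf 0)=A(t),\qquad \nabla^2P(t,\mathbf 0)=-\dot A(t)-A(t)^2 .$$
Its initial velocity is $C^\infty$ away from the origin, and $\nabla U$ and $\nabla^2P$ extend continuously to every point of $[0,T]\times M$ other than $(T,\mathbf 0)$. If $A(t)$ commutes with rotations about the $z$-axis, the solution can be chosen symmetric.
\end{theorem}

For example, every solution of the restricted Euler model $\dot A+A^2=\frac13\Tr(A^2)I$ of Vieillefosse~\cite{vieillefosse} is an exact velocity gradient history of a finite-energy flow, up to its blowup time. For the problem of~\cite{PS} we obtain the following.

\begin{theorem}\label{sharpness}
\begin{enumerate}
\item[(a)] A function $F$ on $[0,T)$ equals $P_{rr}(t,\mathbf 0)$ for some symmetric classical solution with $\int_0^T|\omega(t,\mathbf 0)|\,dt=\infty$ if and only if $F$ is continuous and $\ddot y+Fy=0$ is oscillatory.
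\item[(b)] For every $\bar\omega\in[0,\infty)$, equality holds in \eqref{ratebound} at the origin of a symmetric classical solution. Theorem \ref{criterion} fails if either coefficient $\frac14$ in \eqref{logbound} is increased, or if the coefficient of $d^2$ in \eqref{thetaF} is decreased.
\item[(c)] Consider symmetric solutions in $C^\infty([0,T]\times M)$ with $\tau^2P_{rr}(t,\mathbf 0)\le\mu$ for all $t<T$. The supremum of $\int_0^T|\omega(t,\mathbf 0)|\,dt$ over these solutions is at most $2\pi$ if $\mu\le\frac14$, and is infinite if $\mu>\frac14$.
\end{enumerate}
\end{theorem}

To our knowledge these are the first finite-energy solutions satisfying the hypothesis of \eqref{PSbound}. We stress that they are only $C^1$ at the origin, and we do not construct a singularity from smooth data. Part (c) is the sense in which we prove that $\frac14$ is optimal for smooth solutions.

The same construction settles the corresponding global question. Chae and Constantin~\cite{CC1} excluded blowup when $\limsup\tau^2\|\nabla^2P\|_{L^\infty}<1$. In~\cite{CC2} they replaced $\nabla^2P$ by the negative part $[\zeta\cdot H\xi]_-$, where $\zeta=S\omega/|S\omega|$, again with the constant $1$. (We set this quantity to zero where $S\omega=0$, and use the operator norm on matrices.)

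\begin{theorem}\label{typeone}
If a classical solution satisfies $\limsup_{t\to T}\tau^2\|[\zeta\cdot H\xi]_-\|_{L^\infty}<2$, in particular if $\limsup_{t\to T}\tau^2\|\nabla^2P\|_{L^\infty}<2$, then $\int_0^T\|\omega\|_{L^\infty}\,dt<\infty$. On the other hand there is a symmetric classical solution with
$$\lim_{t\to T}\tau^2\|\nabla^2P(t)\|_{L^\infty}=2\qquad\text{and}\qquad\int_0^T|\omega(t,\mathbf 0)|\,dt=\infty .$$
\end{theorem}

Theorem \ref{criterion} and the first half of Theorem \ref{typeone} hold with the same proofs on $\R^3$, if $\nabla U$ is bounded on compact time intervals. There the latter is a continuation criterion for smooth solutions, by Beale-Kato-Majda~\cite{BKM}.

Several of our tools have a history. The use of oscillation theory comes from~\cite{PS}, where the oscillation of $\ddot y+P_{rr}y=0$ is a step in the proof of \eqref{PSbound}. The term $\frac32|\dot\xi|^2$ is the one in Wilking's transversal Jacobi equation~\cite{wilking}, and Preston~\cite{prestonblowup} earlier related blowup along a general trajectory to conjugate points. Placing vorticity at widely separated scales, so that outer layers strain inner ones, is the method of~\cite{bourgainli,kimjeong,CMZ,bangcheskidov}. Those papers use it to produce growth, while we use it to steer the velocity gradient along a given path. Each of our layers is a weak packet of Kelvin waves~\cite{craik}, and we obtain enough steering directions by conjugating flows, as in Sussmann's orbit theorem~\cite{sussmann}.

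The paper is arranged as follows. Section \ref{background} derives the equations along a trajectory and recalls Kelvin waves. Section \ref{criteria} proves Theorem \ref{criterion} and the first half of Theorem \ref{typeone}. Section \ref{prescribed} contains the construction and completes the proofs of Theorems \ref{realization}--\ref{typeone}. Section \ref{outlook} discusses what remains open for smooth data.

\section{Background}\label{background}

We use Cartesian components, with $(\nabla U)_{ij}=\partial_jU_i$. The flow $\eta$ of a classical solution satisfies $\eta_t=U(0,\cdot)-\int_0^t\nabla P\circ\eta$. Differentiating in space gives Ohkitani's equation $(D\eta)_{tt}=-H\,D\eta$~\cite{ohkitani}. Hence $A=(D\eta)_t(D\eta)^{-1}$ is $C^1$ along each trajectory, and $\dot A+A^2=-H$.

Write a trace-free matrix as $Av=Sv+\frac12\omega\times v$, with $S$ symmetric. The skew part of $\dot A+A^2$ vanishes exactly when $\dot\omega=S\omega$. For a compatible $A$ we therefore have
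\begin{equation}\label{vort}
\dot\omega=S\omega=A\omega,\qquad \ddot\omega=-H\omega .
\end{equation}

\begin{proposition}\label{riccatiprop}
Along a trajectory with $\omega\neq0$, the stretching rate $\lambda=\xi\cdot S\xi=\frac{d}{dt}\ln|\omega|$ satisfies
\begin{equation}\label{riccati}
\dot\lambda=\tfrac12\lambda^2+2F-\tfrac12\big(|\omega|^2-d^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{vort} we have $S\xi=\lambda\xi+\dot\xi$ and $\dot\lambda=|\dot\xi|^2-\lambda^2-\xi\cdot H\xi$. The eigenvalues of $S$ on $\xi^\perp$ are $\frac12(-\lambda\pm d)$, so
$$\Tr H=\tfrac12|\omega|^2-\Tr S^2=\tfrac12|\omega|^2-\tfrac32\lambda^2-2|\dot\xi|^2-\tfrac12d^2 .$$
Now substitute $-\xi\cdot H\xi=2F-3|\dot\xi|^2-\Tr H$.
\end{proof}

Suppose $A$ commutes with rotations about the $z$-axis. Then $S=\lambda\diag(-\frac12,-\frac12,1)$ and $\omega=\varpi e_z$, and $A$ acts on the horizontal plane $\C$ as multiplication by $\frac12(-\lambda+i\varpi)$. Compatibility means $\dot\varpi=\lambda\varpi$, and in that case $H=\diag(P_{rr},P_{rr},P_{zz})$ with
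\begin{equation}\label{axis}
P_{rr}=\tfrac12\dot\lambda-\tfrac14\lambda^2+\tfrac14\varpi^2,\qquad P_{zz}=-\dot\lambda-\lambda^2 .
\end{equation}

For any compatible $A$, the linear field $A(t)y$ solves the Euler equation on $\R^3$. The linearization about it is
\begin{equation}\label{linearized}
v_t+Ay\cdot\nabla v+Av+\nabla q=0,\qquad \diver v=0 .
\end{equation}
A \emph{Kelvin wave}~\cite{craik} is a solution $(k,a)$ of
\begin{equation}\label{kelvin}
\dot k=-A^\transpose k,\qquad \dot a=-Aa+2\,\frac{k\cdot Aa}{|k|^2}\,k,\qquad k(0)\neq0,\quad a(0)\cdot k(0)=0 .
\end{equation}

\begin{proposition}\label{kelvinprop}
For a Kelvin wave we have $a\cdot k\equiv0$, and the following hold.
\begin{enumerate}
\item[(i)] $v=a\sin(k\cdot y)$ and $q=2|k|^{-2}(k\cdot Aa)\cos(k\cdot y)$ solve \eqref{linearized}.
\item[(ii)] For every $s\in\R$, the matrix $A+s\,a\otimes k$ is compatible and has $(k,a)$ as a Kelvin wave.
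\item[(iii)] $\frac{d}{dt}(k\times a)=A(k\times a)+(k\cdot\omega)a$.
\end{enumerate}
\end{proposition}

\begin{proof}
The orthogonality and (i) follow by substitution. With $B=a\otimes k$ we have $B^2=0$, $Ba=0$, $B^\transpose k=0$, and $\dot B+AB+BA=2|k|^{-2}(k\cdot Aa)\,k\otimes k$, which gives (ii). For (iii) use $(A-A^\transpose)a=\omega\times a$ and the identity
\begin{equation}\label{cross}
A^\transpose u\times u'+u\times A^\transpose u'=-A(u\times u'),
\end{equation}
valid for trace-free $A$.
\end{proof}

\section{Blowup criteria}\label{criteria}

We begin by bounding the rotation that can occur between two zeros of a comparison equation.

\begin{lemma}\label{prufer}
Let $K\ge F$ be continuous on $[t_1,t_2]\subset[0,T)$. If a nontrivial solution of $\ddot y+Ky=0$ has $n$ zeros in $(t_1,t_2)$, then $\Theta(t_2)-\Theta(t_1)\le2\pi(n+1)$.
\end{lemma}

\begin{proof}
It suffices to treat $n=0$. Set $p=(\lambda+2\dot y/y)/|\omega|$ on $(t_1,t_2)$. By \eqref{riccati},
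$$\dot p=-\frac{|\omega|}{2}(1+p^2)+\frac{d^2}{2|\omega|}-\frac{2(K-F)}{|\omega|}.$$
Hence
$$-2\,\frac{d}{dt}\arctan p\ \ge\ |\omega|-\frac{d^2}{|\omega|(1+p^2)}\ \ge\ \dot\Theta,$$
and $2\arctan p$ takes values in an interval of length $2\pi$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{criterion}.}
Since $\Theta$ is unbounded above, Lemma \ref{prufer} with $K=F$ shows that $\ddot y+Fy=0$ is oscillatory.

We next pass from $F$ to $H_{\max}$. Fix $t_1<T$. For Lipschitz vector functions $w$ with compact support in $(t_1,T)$, let
$$I(w)=\int |\dot w|^2-w\cdot Hw\,dt .$$
Choose an orthonormal frame $e_1,e_2$ of $\xi^\perp$ with $\dot e_i=-b_i\xi$, where $b_i=e_i\cdot\dot\xi$. For compactly supported scalars $y$ and $f$, integrating by parts with $\ddot\omega=-H\omega$ gives $I(f\omega)=\int\dot f^2|\omega|^2$, and shows that the cross term in $I(ye_i+f\omega)$ is $-4\int\dot f\,y\,b_i|\omega|$. Therefore
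\begin{equation}\label{square}
I(ye_i+f\omega)=\int\dot y^2-\big(e_i\cdot He_i+3b_i^2\big)y^2+\big(|\omega|\dot f-2b_iy\big)^2\,dt .
\end{equation}
By oscillation, $(t_1,T)$ contains three disjoint compact intervals, each supporting a function with $\int\dot y^2-Fy^2<0$. Some nonzero combination $y$ of these three functions satisfies $\int b_iy/|\omega|\,dt=0$ for both $i=1,2$. Then $f_i(t)=2\int_{t_1}^tb_iy/|\omega|$ has compact support, and the last square in \eqref{square} vanishes for $w_i=ye_i+f_i\omega$. Summing over $i$,
$$I(w_1)+I(w_2)=2\int\dot y^2-Fy^2\,dt<0 .$$
For one value of $i$, the function $u=|w_i|$ thus satisfies $\int\dot u^2-H_{\max}u^2\le I(w_i)<0$. This is impossible if $\ddot y+H_{\max}y=0$ has a solution without zeros on $(t_1,T)$. As $t_1$ was arbitrary, this equation is oscillatory.

If $K$ is the function \eqref{logbound}, then $\ddot y+Ky=0$ has the positive solution $(\tau|\ln\tau|)^{1/2}$ near $T$. By Sturm comparison~\cite{hartman}, neither $F$ nor $H_{\max}$ can stay below $K$ near $T$.

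Finally suppose $\tau^2F\le\frac14+\nu^2$ near $T$, with $\nu>0$. Apply Lemma \ref{prufer} with $K=(\frac14+\nu^2)\tau^{-2}$ and $y=\tau^{1/2}\cos(\nu\ln\tau)$. We get $\Theta(t)\le2\nu|\ln\tau|+O(1)$, so $\bar\omega\le2\nu$. Since we already know that $\limsup\tau^2F\ge\frac14$, this proves \eqref{ratebound}.\hfill$\square$

\medskip
The next argument uses the inequalities of~\cite{CC2}, with an exact comparison in place of Gronwall's lemma.

\medskip
\noindent
\textbf{Proof of the first half of Theorem \ref{typeone}.}
Choose $m\in(0,1)$ and $t_0<T$ with $\tau^2[\zeta\cdot H\xi]_-\le m(m+1)$ everywhere for $t\ge t_0$. Along any trajectory, \eqref{vort} shows that the locally Lipschitz functions $u_1=|\omega|$ and $u_2=|S\omega|$ satisfy
$$\dot u_1\le u_2,\qquad \dot u_2\le m(m+1)\tau^{-2}u_1$$
almost everywhere. The pair $(C\tau^{-m},Cm\tau^{-m-1})$ solves the corresponding equations. It dominates $(u_1,u_2)$ at $t_0$ for a constant $C$ independent of the trajectory. The system has nonnegative coefficients, so the domination persists. Hence $\|\omega(t)\|_{L^\infty}\le C\tau^{-m}$, which is integrable.\hfill$\square$

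\section{Prescribing the local geometry of the Euler equation}\label{prescribed}

We treat both cases of Theorem \ref{realization} together. Let $\mathcal G$ be either $\{\pm I\}$ or the group generated by the rotations about the $z$-axis and the reflection $z\mapsto-z$. In the second case the $\mathcal G$-equivariant solutions are the symmetric ones. Until the limit is taken in Section \ref{limit}, a \emph{solution} means a $\mathcal G$-equivariant solution of \eqref{euler} in $C^\infty([0,T]\times M)$. Since $-I\in\mathcal G$, both $U$ and $\nabla P$ vanish at the origin.

A compatible matrix function on the closed interval $[0,T]$ is determined by the pair $h=(S,\omega(0))$, which is unconstrained. Let $X$ be the Banach space of such pairs, with $S$ trace-free and symmetric and with the $C^1$ norm on $S$. In the second case we require $S=\lambda\diag(-\frac12,-\frac12,1)$ and $\omega(0)=\varpi_0e_z$, and write $h=(\lambda,\varpi_0)\in C^1[0,T]\times\R$. We call $h\in X$ a \emph{history}. It determines $A_h$, $H_h=-\dot A_h-A_h^2$, and $J_h=(A_h,H_h)$. The map $h\mapsto J_h$ is continuous into $C[0,T]$ and bounded on bounded sets. For a solution $U$ we put $J_U=(\nabla U,\nabla^2P)$, and let $h_U$ be the history of $\nabla U(t,\mathbf 0)$. Thus $J_U(\cdot,\mathbf 0)=J_{h_U}$.

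\subsection{Adding one layer}

A \emph{profile} is a real, divergence-free, $\mathcal G$-equivariant field $v_0$ on $\R^3$ with $\hat v_0\in C_c^\infty(\R^3\setminus\{0\})$. Being odd, it has the form $\int a_0(l)\sin(l\cdot y)\,dl$. Given $h\in X$, we superpose the waves of Proposition \ref{kelvinprop}(i) with $k(0)=l$ and $a(0)=a_0(l)$. This gives an equivariant solution $(v,q)$ of \eqref{linearized} with $A=A_h$ and $v(0)=v_0$. The Fourier transforms of $v$ and $q$ are smooth and supported in an annulus. All Schwartz seminorms of $v$, $v_t$, $q$ are bounded in terms of $v_0$, $T$, and $\sup|A_h|$. The \emph{response}
$$R_hv_0=\big(\sym\nabla v(\cdot,0),\ \curl v_0(0)\big)\in X$$
is linear in $v_0$ and continuous in $h$.

Below $|x|$ is the distance to the origin in $M$, and $B_r=\{|x|<r\}$.

\begin{lemma}\label{layer}
Given $K>0$ and a profile $v_0$, there are $C,\delta_0>0$ with the following property. Let $U$ be a solution with $|\nabla U|\le K$, and let $0<|\delta|\le\delta_0$. Then for all small $\ell>0$, depending on $U$ and $\delta$, there is a solution $\tilde U$ with
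\begin{gather}
\|h_{\tilde U}-h_U-\delta R_{h_U}v_0\|_X\le C\delta^2,\label{layerhistory}\\
|J_{\tilde U}-J_U|(t,x)\le C\delta^2+C|\delta|\,(1+|x|/\ell)^{-1}\quad\text{on }[0,T]\times M.\label{layerjet}
\end{gather}
Moreover $\tilde U(0)\to U(0)$ in $C^n(M\setminus B_r)$ as $\ell\to0$, for every $n$ and $r>0$.
\end{lemma}

\begin{proof}
We work on the dilated domain $M_\ell=\ell^{-1}M$, $\ell\le1$, with $u(t,y)=\ell^{-1}U(t,\ell y)$ and $p=\ell^{-2}P(t,\ell y)$. This scaling preserves the equation and the values of $J$. Constants $C$ depend only on $K$, $T$, $v_0$, while $C_U$ may also depend on $U$.

Let $Q$ be the $L^2$ projection onto gradients. We use the standard estimates~\cite{BB,temam}
\begin{equation}\label{elliptic}
\|Qf\|_{H^3}\le C\|f\|_{H^3},\qquad \|E\|_{H^4}\le C\big(\|E\|_{L^2}+\|\curl E\|_{H^3}\big),
\end{equation}
the second for divergence-free $E$ tangent to the boundary. They hold on $M_\ell$ uniformly in $\ell$. Indeed, rescaling the estimate for derivatives of order $j$ on $M$ multiplies each lower-order term by a positive power of $\ell$. The Sobolev embeddings are also uniform, by the cone condition.

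Let $(v,q)$ be as above, with $A=\nabla U(t,\mathbf 0)$. Take a radial cutoff $\chi$, equal to $1$ near $0$ and supported in the open unit ball, and set
$$V=\curl\big(\chi(\ell y)(-\Delta)^{-1}\curl v\big),\qquad \bar q=\chi(\ell y)q .$$
The field $V$ is equivariant, divergence-free, and zero near $\partial M_\ell$. The differences $V-v$, $V_t-v_t$, $\bar q-q$ are $O(\ell)$ in every Schwartz seminorm. By Taylor's theorem, $|\nabla^j(u-Ay)|\le C_U\ell(1+|y|)^2$ for $j\le5$ and $|y|\le1/\ell$. Hence
$$f:=V_t+u\cdot\nabla V+V\cdot\nabla u+\nabla\bar q\quad\text{satisfies}\quad\|f\|_{H^4}\le C_U\ell .$$
Also $|\nabla u|\le K$ and $|\nabla^ju|\le C_U\ell$ for $2\le j\le5$. So for small $\ell$ the field $\bar u=u+\delta V$ obeys $\|\nabla\bar u\|_{W^{4,\infty}}\le C$, and $\mathcal F=-\delta f-\delta^2V\cdot\nabla V$ obeys $\|\mathcal F\|_{H^4}\le C\delta^2$.

Let $(\tilde u,\tilde p)$ be the local smooth Euler flow with $\tilde u(0)=\bar u(0)$. It is equivariant by uniqueness. The errors $E=\tilde u-\bar u$ and $\pi=\tilde p-p-\delta\bar q$ satisfy
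\begin{equation}\label{error}
E_t+\tilde u\cdot\nabla E+E\cdot\nabla\bar u+\nabla\pi=\mathcal F,\qquad E(0)=0 .
\end{equation}
Thus $\frac{d}{dt}\|E\|_{L^2}\le C\|E\|_{L^2}+C\delta^2$. Taking the curl,
$$(\partial_t+\tilde u\cdot\nabla)\curl E=\curl\mathcal F+\nabla\bar u*\nabla E+\nabla E*\nabla E+\nabla^2\bar u*E,$$
where $*$ denotes bilinear expressions with constant coefficients. Apply up to three derivatives and integrate against the same derivative of $\curl E$. The transport term drops out because $\tilde u$ is divergence-free and tangent to the boundary. The commutators and the bilinear terms are bounded in $L^2$ by $C(1+\|E\|_{H^4})\|E\|_{H^4}$. By \eqref{elliptic}, the quantity $N=(\|E\|_{L^2}^2+\|\curl E\|_{H^3}^2)^{1/2}$ is comparable to $\|E\|_{H^4}$, and
$$\dot N\le C(1+N)N+C\delta^2,\qquad N(0)=0 .$$
If $\delta_0$ is small, this gives $\|E\|_{H^4}\le C\delta^2$ as long as the solution exists in $[0,T]$. It therefore exists and is smooth on all of $[0,T]$~\cite{ebinmarsden,temam}.

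The commutator $[\tilde u,E]$ is divergence-free and tangent to the boundary, so $Q(\tilde u\cdot\nabla E)=Q(E\cdot\nabla\tilde u)$. Applying $Q$ to \eqref{error} gives $\nabla\pi=Q(\mathcal F-E\cdot\nabla\tilde u-E\cdot\nabla\bar u)$, whence $\|\nabla\pi\|_{H^3}\le C\delta^2$. Let $\tilde U(t,x)=\ell\tilde u(t,x/\ell)$. Sobolev embedding yields
$$J_{\tilde U}(t,x)-J_U(t,x)=\delta\,(\nabla V,\nabla^2\bar q)(t,x/\ell)+O(\delta^2)$$
uniformly, which implies \eqref{layerjet}.

At the origin, with $B=\nabla v(t,0)$, this says $\tilde A=A+\delta B+O(\delta^2)$ and $\tilde H=H+\delta\nabla^2q+O(\delta^2)$. Differentiating \eqref{linearized} gives $\dot B+AB+BA=-\nabla^2q$ at $y=0$. Together with the equations $\dot A+A^2=-H$ for $U$ and $\tilde U$, it shows that the time derivative of $\tilde A-A-\delta B$ is also $O(\delta^2)$. This is \eqref{layerhistory}. The last assertion holds because $\tilde U(0,x)-U(0,x)=\delta\ell V(0,x/\ell)$, and $V(0,\cdot)$ is uniformly Schwartz.
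\end{proof}

\subsection{The directions in which a history can be moved}

Call a smooth vector field $Y\colon X\to X$ \emph{admissible} if for each $h$ the vector $Y(h)$ lies in the closure of the linear space $\{R_hv_0: v_0\text{ a profile}\}$. Concentrate $a_0$ near one frequency and average over $\mathcal G$. By continuous dependence in \eqref{kelvin}, this closure contains, for every Kelvin wave, the vector
\begin{align}
&\big(\sym(a\otimes k),\ k(0)\times a(0)\big)&&\text{in the first case},\label{resp1}\\
&\big(a_3k_3,\ (k(0)\times a(0))_3\big)&&\text{in the second case}.\label{resp2}
\end{align}

We say that $w$ is \emph{tangent} to a set $\Sigma$ at $h\in\Sigma$ if $\dist(h+\delta w,\Sigma)=o(\delta)$ as $\delta\to0$. The tangent vectors at a point form a closed set. We will use the invariance theorem of Brezis and Martin~\cite{brezis,martin}: \emph{if $\Sigma$ is relatively closed in an open subset $\mathcal O$ of a Banach space, and a locally Lipschitz vector field on $\mathcal O$ is tangent to $\Sigma$ at each point of $\Sigma$, then its integral curves in $\mathcal O$ that start in $\Sigma$ remain in $\Sigma$.}

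\begin{lemma}\label{span}
Let $\mathcal O\subset X$ be open and connected. Let $\Sigma\subset\mathcal O$ be nonempty, relatively closed, and invariant under the local flows in $\mathcal O$ of all admissible fields. Then $\Sigma=\mathcal O$.
\end{lemma}

\begin{proof}
For $h\in\Sigma$, let $\mathcal T_h$ be the closed linear span of the vectors $Y(h)$, where $Y$ is any smooth field near $h$ whose local flow preserves $\Sigma$. Composing such flows for times $c_j\delta$ gives a point $h+\delta\sum c_jY_j(h)+O(\delta^2)$ of $\Sigma$. So every element of $\mathcal T_h$ is tangent to $\Sigma$. It suffices to prove that $\mathcal T_h=X$ for all $h\in\Sigma$. The invariance theorem, applied to constant fields, then shows that $\Sigma$ is open.

Let $Y$ be admissible, and let $\Phi$ be a finite composition of flows of admissible fields for sufficiently small times. The pullback of $Y$ by $\Phi$ has a local flow preserving $\Sigma$, so
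\begin{equation}\label{pullback}
D\Phi(h)^{-1}Y(\Phi(h))\in\mathcal T_h .
\end{equation}

\emph{The symmetric case.} For $h=(\lambda,\varpi_0)$ let $g=\exp\int_0^t\lambda$ and $\sigma=\int_0^tg$. We claim that
$$Y_0=(0,1),\qquad Y_1=\big(g\cos(\varpi_0\sigma),0\big),\qquad Y_2=\big(g\sin(\varpi_0\sigma),0\big)$$
are admissible. For $Y_0$, take $k(0)=e_x$ and $a(0)=e_y$ in \eqref{resp2}; then $k_3\equiv0$.

For the other two, let $\kappa_0\in\C$ be a horizontal unit vector, and take $k(0)=e_z+\epsilon\kappa_0$ and $a(0)=e_x-\epsilon(\operatorname{Re}\kappa_0)e_z$. Put $m=\frac12(-\lambda+i\varpi)$. The horizontal part of $k$ is $\epsilon\kappa$, where $\dot\kappa=-\bar m\kappa$. As $\epsilon\to0$, the horizontal part $a_H$ of $a$ converges in $C^1$ to the solution of $\dot a_H=-ma_H$, $a_H(0)=1$. Hence $\bar\kappa a_H\to\bar\kappa_0\,g\,e^{-i\varpi_0\sigma}$. Since $a\cdot k=0$, the vector \eqref{resp2} equals $\epsilon\big(-\operatorname{Re}(\bar\kappa a_H),\operatorname{Im}\bar\kappa_0\big)$. Dividing by $\epsilon$ and taking $\kappa_0=1$ and $\kappa_0=i$, we obtain $-Y_1$ and $Y_2-Y_0$ in the limit. This proves the claim.

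The flow of $Y_0$ translates $\varpi_0$. By \eqref{pullback}, $\mathcal T_h$ therefore contains $(g\cos\beta\sigma,0)$ and $(g\sin\beta\sigma,0)$ for all $\beta$ in an interval. A continuous functional on $C^1[0,\sigma(T)]$ that annihilates $e^{i\beta\sigma}$ for these $\beta$ does so for all $\beta$, by analyticity. It then annihilates all polynomials, and is zero. Since $u\mapsto g\cdot(u\circ\sigma)$ is an isomorphism onto $C^1[0,T]$, we get $\mathcal T_h=X$.

\emph{The case $\mathcal G=\{\pm I\}$.} For fixed $k(0)$ and $a(0)$, formula \eqref{resp1} defines a real-analytic admissible field $Y$ on $X$, which we call a Kelvin field. By Proposition \ref{kelvinprop}(ii) its flow is complete, and is given by $h\mapsto h+sY(h)$. Let $\mathcal D_h$ be the closed span of the vectors $D\Phi(h)^{-1}Y(\Phi(h))$, where $Y$ is a Kelvin field and $\Phi$ is a finite composition of Kelvin flows for \emph{arbitrary} times. These vectors are real-analytic in the times. So a functional annihilating $\mathcal T_h$ annihilates them all, by \eqref{pullback}, and $\mathcal D_h\subset\mathcal T_h$. Moreover
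\begin{equation}\label{transport}
D\Phi(h)\,\mathcal D_h=\mathcal D_{\Phi(h)}
\end{equation}
for every such $\Phi$. We show that $\mathcal D_h=X$ for all $h\in X$. A single Kelvin flow can change $\omega(0)$ by any vector, so by \eqref{transport} we may assume $h=(S,0)$.

Fix a unit vector $n$, solve $\dot w=Sw$ with $w(0)=n$, and let
$$X_n=\{(B,cn)\in X:\ c\in\R,\ B(t)w(t)\equiv0\}.$$
We claim that $X_n\subset\mathcal D_h$. At each point of $h+X_n$ the vorticity is $cw$ and $\dot w=Aw$. Consider the Kelvin waves with $k(0)\perp n$ and $k(0)\times a(0)=n$. They satisfy $k\cdot w\equiv0$. By Proposition \ref{kelvinprop}(iii) we have $k\times a=w$, so $a=w\times k/|k|^2$. Identify $w(t)^\perp$ with $\C$ by an oriented $C^1$ orthonormal frame. Identify the trace-free symmetric map $x\mapsto\beta\bar x$ of this plane with the number $\beta$. On $h+X_n$ the corresponding Kelvin field is then
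\begin{equation}\label{planar}
\Big(\frac i2\,|w|\,\frac{k}{\bar k},\ n\Big)\in X_n .
\end{equation}
Its flow is thus a diffeomorphism of the affine space $h+X_n$. By \eqref{transport}, the claim follows if the fields \eqref{planar} span a dense subspace of $X_n$ at one point reached from $h$ by such a flow.

Let $k_1,k_2$ be two of these wave vectors, with $k_1(0),k_2(0),n$ an oriented orthonormal basis. By \eqref{cross} we have $k_1\times k_2=w$, so $\zz=k_2/k_1$ lies in the upper half-plane. Flowing for time $s$ along the field of $k_1$ leaves $k_1$ unchanged and replaces $k_2$ by $k_2-s\varphi k_1$, where
$$\varphi(0)=0,\qquad\dot\varphi=a_1\cdot k_2=|w|^2/|k_1|^2>0 .$$
So $\zz$ is replaced by $\zz-s\varphi$. Taking $s$ large, we may assume $\operatorname{Re}\dot\zz<0$ on $[0,T]$, so that $\zz$ is a regular simple arc. For real $c$, the fields \eqref{planar} of $k_2-ck_1$ and of $k_1$ differ by
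$$\Big(\frac i2\,|w|\,\frac{k_1}{\bar k_1}\,(\zz-\bar\zz)\cdot\frac1{\bar\zz-c},\ 0\Big).$$
The first factor is $C^1$ and nowhere zero. It remains to see that the real span of the functions $(\bar\zz-c)^{-1}$ is dense in $C^1([0,T];\C)$.

Suppose $\operatorname{Re}\mu$ annihilates them, where $\mu$ is a continuous complex-linear functional. The function $c\mapsto\mu\big((\bar\zz-c)^{-1}\big)$ is holomorphic off an arc in the lower half-plane, vanishes at infinity, and has zero real part on $\R$. By the maximum principle it vanishes in the upper half-plane. Expanding at infinity gives $\mu(\bar\zz^{\,j})=0$ for all $j\ge0$. For any $u\in C^1$, Mergelyan's theorem~\cite{rudin} approximates $\dot u/\dot{\bar\zz}$ uniformly by polynomials in $\bar\zz$. Integrating, we approximate $u$ in $C^1$ by such polynomials. Hence $\mu=0$, and the claim is proved.

Finally take $n=e_x,e_y,e_z$, with corresponding vectors $w_1,w_2,w_3$. At each time the three spaces $\{B: Bw_j=0\}$ span all trace-free symmetric matrices. Indeed, a quadratic form orthogonal to all three is a multiple of the Euclidean form on each plane $w_j^\perp$. The multiples agree because the planes intersect. A quadratic form vanishing on three distinct planes is zero, so our form is a multiple of the identity, and is zero if it is trace-free. If $\Pi_j(t)$ are the orthogonal projections onto these three spaces, then $\sum_j\Pi_j$ is invertible. The decomposition $B=\sum_j\Pi_j(\sum_i\Pi_i)^{-1}B$ shows that the three spaces $X_n$ span $X$.
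\end{proof}

We can now move the history by a finite amount while changing almost nothing outside a small ball. Distances between functions of $t$ are taken in $C[0,T]$.

\begin{proposition}\label{steer}
Let $\mathcal O\subset X$ be bounded, open and connected, and let $U$ be a solution with $h_U\in\mathcal O$. Let $0<\varepsilon<1$ and $n\in\mathbb N$. For all sufficiently small $r>0$ and every $h\in\mathcal O$, there are solutions $\tilde U$ with $h_{\tilde U}$ arbitrarily close to $h$ such that
\begin{enumerate}
\item[(i)] $|J_{\tilde U}-J_U|<\varepsilon$ on $[0,T]\times(M\setminus B_r)$, and $\|\tilde U(0)-U(0)\|_{C^n(M\setminus B_r)}<\varepsilon$;
\item[(ii)] for each $x\in B_r$, the function $J_{\tilde U}(\cdot,x)$ is within $\varepsilon$ of $\{J_{h'}:h'\in\mathcal O\}$.
\end{enumerate}
In particular the histories of solutions are dense in $X$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the open $\varepsilon/2$-neighborhood of $\{J_{h'}:h'\in\mathcal O\}$. Take $r$ so small that $J_U(\cdot,x)\in\mathcal N$ for $x\in B_r$. For a solution $W$, let $e(W)$ be the largest of
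$$\sup_{[0,T]\times(M\setminus B_r)}|J_W-J_U|,\qquad\|W(0)-U(0)\|_{C^n(M\setminus B_r)},\qquad\sup_{x\in B_r}\dist\big(J_W(\cdot,x),\mathcal N\big).$$
Then $e(U)=0$, and $e(W)\le1$ implies $|\nabla W|\le K$ for a fixed $K$.

Fix a profile $v_0$, and let $C$ be the constant of Lemma \ref{layer}. Suppose $e(W)\le1$ and $h_W\in\mathcal O$. Let $0<|\delta|\le\delta_0$ satisfy $C(\delta^2+|\delta|)<\varepsilon/4$, a condition independent of $W$. Choose $r'\le r$ so that $J_W(\cdot,x)$ is within $\varepsilon/4$ of $J_{h_W}$ on $B_{r'}$. By \eqref{layerjet}, the solution $\tilde W$ from the lemma has $J_{\tilde W}(\cdot,x)\in\mathcal N$ on $B_{r'}$. If $\ell$ is small, it also has $|J_{\tilde W}-J_W|\le2C\delta^2$ outside $B_{r'}$. Decreasing $\ell$ further to control the initial data, we obtain
\begin{equation}\label{step}
e(\tilde W)\le e(W)+2C\delta^2,\qquad\|h_{\tilde W}-h_W-\delta R_{h_W}v_0\|_X\le C\delta^2 .
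\end{equation}

Let $\hat\Sigma$ be the relative closure in $\mathcal O\times(-1,1)$ of the set of pairs $(h_W,e)$ with $e(W)\le e$. The constants in \eqref{step} do not depend on $W$, and $R_hv_0$ is continuous in $h$. Hence $(R_hv_0,0)$ is tangent to $\hat\Sigma$ at each of its points $(h,e)$. The same is then true of $(Y(h),0)$ for every admissible field $Y$. By the invariance theorem, the slice $\Sigma=\{h:(h,0)\in\hat\Sigma\}$ is invariant under the local flows of admissible fields. It is relatively closed and contains $h_U$, so $\Sigma=\mathcal O$ by Lemma \ref{span}. Thus each $h\in\mathcal O$ is a limit of histories $h_W$ with $e(W)\to0$, which gives (i) and (ii). For the last assertion take $U=0$ and let $\mathcal O$ be a large ball.
\end{proof}

\subsection{Solutions with prescribed blowup}\label{limit}

\noindent
\textbf{Proof of Theorem \ref{realization}.}
Let $S$ and $\omega$ be the strain and vorticity of the given $A$, and choose $\mathcal G$ according to its symmetry. For $0\le s<T$ define $h_s=(S_s,\omega(0))\in X$ by
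\begin{equation}\label{cap}
S_s(t)=S(t)\ \text{ for } t\le s,\qquad S_s(t)=S(s)+(t-s)\dot S(s)\ \text{ for } s\le t\le T .
\end{equation}
For $-1\le s\le0$ put $h_s=(1+s)h_0$. This is a continuous curve in $X$ starting at $0$. For $s\ge0$ the function $J_{h_s}$ agrees with $(A,-\dot A-A^2)$ on $[0,s]$.

Choose $s_0=-1$ and $0<s_1<s_2<\cdots$ tending to $T$. Put $\varepsilon_n=2^{-n-2}$ and $\mathcal J_n=\{J_{h_s}:s_n\le s\le s_{n+1}\}$. Let $\mathcal O_n$ be a bounded connected open neighborhood of the compact arc $\{h_s:s_n\le s\le s_{n+1}\}$, so thin that $J_h$ is within $\varepsilon_n$ of $\mathcal J_n$ for all $h\in\mathcal O_n$.

Start with $U^0=0$. Given $U^n$ with history in $\mathcal O_n$, apply Proposition \ref{steer} with $\mathcal O_n$, $\varepsilon_n$, $n$, and $h=h_{s_{n+1}}$. Take the radius $r_n<2^{-n}$ so small that $J_{U^n}(\cdot,x)$ is within $2\varepsilon_n$ of $\mathcal J_n$ on $B_{r_n}$. We obtain a solution $U^{n+1}$ with history in $\mathcal O_{n+1}$, such that
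\begin{itemize}
\item outside $B_{r_n}$, we have $|J_{U^{n+1}}-J_{U^n}|<\varepsilon_n$ on $[0,T]$, and the initial data differ by less than $\varepsilon_n$ in $C^n$;
\item inside $B_{r_n}$, both $J_{U^n}(\cdot,x)$ and $J_{U^{n+1}}(\cdot,x)$ are within $2\varepsilon_n$ of $\mathcal J_n$.
\end{itemize}
For $n\ge1$, all elements of $\mathcal J_n$ coincide on $[0,s_n]$. Hence $|J_{U^{n+1}}-J_{U^n}|\le4\varepsilon_n$ on $[0,s_n]\times M$.

It follows that $J_{U^n}$ converges uniformly on $[0,t]\times M$ for each $t<T$, and on $[0,T]\times(M\setminus B_r)$ for each $r>0$. Normalize $P^n(t,\mathbf 0)=0$. Since $U^n$, $P^n$, $\nabla P^n$ vanish at the origin, they too converge uniformly on $[0,t]\times M$. By \eqref{euler}, so does $U^n_t$. The limit is an equivariant classical solution with $J_U(t,\mathbf 0)=(A,-\dot A-A^2)$ and with the stated regularity.\hfill$\square$

\medskip
The proof also controls the solution away from the origin. By induction, each $J_{U^n}(\cdot,x)$ lies within $\sum_j2\varepsilon_j=1$ of the curve $\{J_{h_s}\}$. Therefore
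\begin{equation}\label{globalbound}
\|\nabla^2P(t)\|_{L^\infty}\le1+\sup_{-1\le s<T}|H_{h_s}(t)| .
\end{equation}

\noindent
\textbf{Proof of Theorem \ref{sharpness}.}
By rescaling time we may take $T=1$.

(a) Necessity follows from Theorem \ref{criterion}. Conversely, given $F$, solve $\ddot w+Fw=0$ in $\C$ with $w(0)=1$ and $\dot w(0)=i$. The Wronskian $\operatorname{Im}(\bar w\dot w)$ equals $1$, so $w$ never vanishes. Define real functions $\lambda,\varpi$ by $\frac12(-\lambda+i\varpi)=\dot w/w$. Then $\dot\varpi=\lambda\varpi$, and \eqref{axis} gives $P_{rr}=F$. Moreover $\varpi=2\frac{d}{dt}\arg w>0$. Since $\operatorname{Re}w$ has infinitely many zeros, $\int_0^1\varpi\,dt=\infty$. Now apply Theorem \ref{realization}.

(b) For $\bar\omega>0$ take $\lambda=1/\tau$ and $\varpi=\bar\omega/\tau$. Then $\Theta=\bar\omega|\ln\tau|$, and $\tau^2P_{rr}=\frac14(1+\bar\omega^2)$ by \eqref{axis}. For $\bar\omega=0$ put $L=1-\ln\tau$, and for $0<\varpi_0\le1$ take
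\begin{equation}\label{example}
\lambda=\frac1\tau\Big(1-\frac1L\Big),\qquad\varpi=\frac{\varpi_0}{\tau L}.
\end{equation}
Then $\dot\varpi=\lambda\varpi$ and $\Theta=\varpi_0\ln L\to\infty$. We have $\tau^2\dot\lambda=1-L^{-1}+L^{-2}$, so $P_{zz}<0$ and
$$F=H_{\max}=P_{rr}=\frac1{4\tau^2}+\frac{1+\varpi_0^2}{4\tau^2L^2}.$$
This gives equality in \eqref{ratebound}. Taking $\varpi_0$ small shows that neither coefficient in \eqref{logbound} can be increased.

For the last assertion, apply Theorem \ref{realization} to
$$A=\begin{pmatrix}-\tau^{-1}&-\tau^{-2}&0\\0&-\tau^{-1}&0\\0&0&2\tau^{-1}\end{pmatrix},\qquad H=\diag(0,0,-6\tau^{-2}).$$
Here $d=|\omega|=\tau^{-2}$ and $F=H_{\max}=0$, while $\int_0^1(|\omega|-c\,d^2/|\omega|)\,dt=\infty$ for every $c<1$.

(c) For $\mu\le\frac14$, use Lemma \ref{prufer} with $K=\frac14\tau^{-2}$ and $y=\tau^{1/2}$. For $\mu>\frac14$, choose $\varpi_0>0$ with $\frac14(1+\varpi_0^2)<\mu$. Let $h_s=(\lambda_s,\varpi_0)$ be the history obtained from $\lambda=1/\tau$ by \eqref{cap}, and let $\varpi_s$ be its vorticity. For $t\ge s$ we have $\dot\lambda_s=(1-s)^{-2}$ and $(1-s)^{-1}\le\lambda_s\le\tau^{-1}$. Thus $\varpi_s\le\varpi_0/\tau$, and \eqref{axis} gives $\tau^2P_{rr}\le\frac14(1+\varpi_0^2)$ on all of $[0,1)$. Also $\int_0^1\varpi_s\,dt\ge\varpi_0|\ln(1-s)|$, which tends to infinity as $s\to1$. By Proposition \ref{steer}, $h_s$ is approximated in $X$ by histories of smooth symmetric solutions. Sufficiently close approximations satisfy $\tau^2P_{rr}(t,\mathbf 0)\le\mu$.\hfill$\square$

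\medskip
\noindent
\textbf{Proof of the second half of Theorem \ref{typeone}.}
Take $T=1$, and apply the construction to \eqref{example}. We have $\lambda(0)=0$ and $0<\dot\lambda\le\tau^{-2}$. So every history $h_s$ on the curve satisfies
$$0\le\dot\lambda_s\le\tau^{-2},\qquad0\le\lambda_s\le\tau^{-1},\qquad0\le\varpi_s\le\tau^{-1}.$$
By \eqref{axis} we get $|H_{h_s}(t)|\le2\tau^{-2}$, and \eqref{globalbound} gives $\|\nabla^2P(t)\|_{L^\infty}\le2\tau^{-2}+1$. At the origin $\tau^2P_{zz}\to-2$ and $\int_0^1|\omega|\,dt=\infty$.\hfill$\square$

\section{Outlook}\label{outlook}

For classical solutions, Theorem \ref{realization} shows that a criterion involving only $\nabla U$ and $\nabla^2P$ along one trajectory is valid exactly when it follows from the matrix equation $\dot A+A^2=-H$ with $\Tr A=0$. Any improvement of Theorem \ref{sharpness}(a) for smooth data must therefore use their additional regularity.

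Such regularity does impose constraints. For $H^s$ data with $s>\frac52$, the flow is a geodesic of a smooth spray~\cite{ebinmarsden}, so $A(t)$ is $C^\infty$ in time. Hence Theorem \ref{realization} cannot hold as stated in that class. This does not exclude the real-analytic histories used in Theorem \ref{sharpness}(b). Whether smooth symmetric data can satisfy the hypothesis of \eqref{PSbound} remains open. The smooth singularities of~\cite{openai,SWZ,BCH} rely on a strong amplification of each layer by the preceding ones, which our construction does not use. It would be interesting to know whether such amplification is possible at the origin while $\tau^2P_{rr}$ stays close to $\frac14$.

\makeatletter \renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother

\end{document}
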